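\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{On H\"older domains and doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bounded H\"older domain in $\R^d$ carries a doubling measure, and that this is the exact threshold: for each modulus of continuity weaker than all powers, some domain with that boundary regularity carries none. The optimal doubling constant for the exponent $\beta$ is of order $1/\beta$. We also determine the moduli of continuity for which all graphs are null for all doubling measures.
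\end{abstract}

\maketitle

\section{Introduction and notation}

This paper is about the amount of boundary regularity that a Euclidean domain needs in order to carry a doubling measure. A Borel measure $\mu$ on a metric space $X$ is \emph{doubling with constant $D$} if
\[0<\mu(B(x,2r))\le D\mu(B(x,r))<\infty\]
for every open ball $B(x,r)$ of $X$. Subsets of $\R^d$ are always given the Euclidean metric. By the theorems of Vol'berg and Konyagin \cite{vk} and of Luukkainen and Saksman \cite{ls}, every non-empty closed subset of $\R^d$ carries a doubling measure. Saksman \cite{sa} discovered that open sets need not, and Heinonen \cite[Open problem 1.18]{he03} asked which sets do.

A set $E\subset X$ is \emph{thin in $X$} if $\mu(E)=0$ for all doubling measures $\mu$ on $X$, and \emph{fat in $X$} if $\mu(E)>0$ for all of them. A bounded domain $\Omega$ carries a doubling measure precisely when $\partial\Omega$ is not fat in $\overline\Omega$ (Lemma \ref{lemma:closure}). On the line, the model case is the Cantor set obtained by removing the middle portion $\alpha_n$ of each interval at step $n$. By results of Wu \cite{wu}, Staples and Ward \cite{sw}, and Buckley, Hanson and MacManus \cite{bhm}, it is thin if and only if $(\alpha_n)\notin\bigcup_{0<p<\infty}\ell^p$, and fat if and only if $(\alpha_n)\in\bigcap_{0<p<\infty}\ell^p$. Cs\"ornyei and Suomala \cite{cs} proved the same for Cantor sets with much less symmetry. See \cite{ors} for metric spaces.

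We ask the two corresponding questions for boundaries of domains in $\R^d$, $d\ge2$. A \emph{modulus of continuity} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. A map $f$ is \emph{$\omega$-continuous} if there is $C<\infty$ such that $|f(x)-f(x')|\le C\omega(|x-x'|)$ whenever $|x-x'|\le1$. A \emph{$C^{0,\omega}$-domain} is a bounded domain $\Omega\subset\R^d$ such that each boundary point has a neighbourhood $U$ for which
\begin{equation}\label{eq:chart}
\Omega\cap U=\{(x,y)\in U\,:\,y<f(x)\}
\end{equation}
in suitable orthonormal coordinates $(x,y)\in\R^{d-1}\times\R$, with an $\omega$-continuous $f\colon\R^{d-1}\to\R$. If $\omega(t)=t^\beta$, $0<\beta\le1$, we call $\Omega$ a \emph{$\beta$-H\"older domain}.

The next theorem collects the closest earlier results. Its first part is classical, the second is due to Saksman \cite{sa}, and the third to Rossi and Shmerkin \cite{rs}.

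\begin{thm}\label{thm:known}
Let $d\ge2$.
\begin{enumerate}
\item Lebesgue measure is doubling on every bounded Lipschitz domain, and the boundary of such a domain is thin in $\R^d$.
\item Some bounded Jordan domains in $\R^d$ carry no doubling measure.
\item For each $\beta<1$, some $\beta$-H\"older graph is not thin in $\R^d$.
\end{enumerate}
\end{thm}

The third part answered a question of Ojala and Rajala \cite{or}, who had constructed a continuous graph of positive doubling measure. Before that, Garnett, Killip and Schul \cite{gks} had shown that a doubling measure can charge a rectifiable curve. Classes of thin graphs and carpets are found in \cite{cw}, \cite{d1} and \cite{d2}.

Already a single outward cusp prevents Lebesgue measure from being doubling, and as far as we know it has been open whether H\"older domains carry any doubling measure. Our main result locates the borderline between the first two parts of Theorem \ref{thm:known}.

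\begin{thm}\label{thm:main}
Let $d\ge2$ and let $\omega$ be a modulus of continuity.
\begin{enumerate}
\item\label{main1} Every $C^{0,\omega}$-domain in $\R^d$ carries a doubling measure if and only if
\begin{equation}\label{eq:holder}
\limsup_{t\to0}\frac{\log\omega(t)}{\log t}>0.
\end{equation}
\item\label{main2} There are constants $0<c<C<\infty$, depending only on $d$, such that for each $0<\beta\le1$ every $\beta$-H\"older domain carries a doubling measure with constant $C/\beta$, while some $\beta$-H\"older domain carries no doubling measure with constant less than $c/\beta$.
\end{enumerate}
\end{thm}

\begin{rems}
\emph{a)} The constant $C/\beta$ depends neither on the H\"older norms nor on the number of the functions describing the boundary. If one does not insist on this constant, the measure can be taken to have a smooth density (Corollary \ref{cor:weight}).\\
\emph{b)} At distance about $\omega(t)$ from each boundary point, a $C^{0,\omega}$-domain contains a ball of radius about $t$. The numbers
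\begin{equation}\label{eq:alpha}
\alpha_n=\frac{2^{-n}}{\omega(2^{-n})},\qquad n\ge0,
\end{equation}
thus play the role of the relative gap sizes of a Cantor set. For $\omega(t)=t^\beta$ with $\beta<1$ they decay exponentially, and the corresponding Cantor sets are fat. So the analogy with the line predicts the wrong answer, and the proof cannot be based on porosity.
\end{rems}

For thinness, on the other hand, the analogy is exact.

\begin{thm}\label{thm:graph}
Let $1\le k<d$, let $\omega$ be a modulus of continuity, and define $\alpha_n$ by \eqref{eq:alpha}. The graphs of all $\omega$-continuous maps $\R^k\to\R^{d-k}$ are thin in $\R^d$ if and only if $(\alpha_n)\notin\bigcup_{0<p<\infty}\ell^p$.
\end{thm}

For example, the modulus $t\log\log(1/t)$ forces a graph to be thin, whereas $t(\log(1/t))^s$ does not, however small $s>0$ is. In particular, the theorem of DiMarco \cite{d1} that Zygmund graphs are thin is not a consequence of their modulus of continuity.

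The two theorems contain the following four statements.
\begin{enumerate}[(I)]
\item\label{a} If \eqref{eq:holder} holds, no $C^{0,\omega}$-domain has a boundary that is fat in its closure.
\item\label{b} If \eqref{eq:holder} fails, some $C^{0,\omega}$-domain has such a boundary.
\item\label{c} If $(\alpha_n)\notin\bigcup_p\ell^p$, all $\omega$-continuous graphs are thin.
\item\label{d} If $(\alpha_n)\in\bigcup_p\ell^p$, some $\omega$-continuous graph is not thin.
\end{enumerate}
Statement \eqref{c} follows from the porosity argument of Wu \cite{wu}, in the form given in \cite[Lemma 4.1]{cs}. Statement \eqref{d} was known for powers of $t$. The proof in \cite{rs} projects a set of small dimension in a generic direction, and this loses a power of $t$.

Our proofs of \eqref{a}, \eqref{b} and \eqref{d} all consider how much the horizontal coordinate of a random point reveals about the vertical one. For \eqref{a} we construct, by a random variant of the mass transfer in \cite{vk}, a doubling measure for which it reveals too little for the point to lie on a H\"older graph. For \eqref{b} we construct a domain in which every doubling measure is forced to reveal enough. The rule for the step sizes there is modelled on the ``zooming'' quantizers of control theory \cite{bl}. For \eqref{d} we write the necessary information into the digits of the point, using the idea of erasing and resending that is familiar from coding with feedback; compare \cite{sm}.

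In Section \ref{sec:results} we state precise forms of \eqref{a} and \eqref{b} and deduce Theorem \ref{thm:main}. They are proved in Sections \ref{sec:exist} and \ref{sec:nonexist}. Section \ref{sec:graph} contains the proof of Theorem \ref{thm:graph} and an application to graphs of finite length.

It remains to fix some notation. We write $A\lesssim B$ if $A\le CB$ with a constant $C$ whose dependence is either stated or clear from the context, and $A\approx B$ if $A\lesssim B\lesssim A$. For a ball or an interval $B$, the set $\kappa B$ has the same centre and $\kappa$ times the radius. By concavity, $t/\omega(t)$ is non-decreasing. Hence $\omega(t)\ge t$ for $t\le1$, and $\omega(\kappa t)\le\kappa\omega(t)$ for $\kappa\ge1$.

\section{Results for H\"older domains}\label{sec:results}

The following standard observation allows us to work on the closure of the domain.

\begin{lemma}\label{lemma:closure}
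A bounded domain $\Omega$ carries a doubling measure with constant $D$ if and only if $\overline\Omega$ carries a doubling measure $\mu$ with constant $D$ and $\mu(\partial\Omega)=0$.
\end{lemma}

\begin{proof}
Such a measure on $\overline\Omega$ is clearly doubling on $\Omega$. Conversely, extend a doubling measure $\mu$ on $\Omega$ by zero. Given $z\in\overline\Omega$ and $0<\delta<r/2$, pick $z'\in\Omega\cap B(z,\delta)$. Then
\[\mu(B(z,2r-3\delta))\le\mu(B(z',2(r-\delta)))\le D\mu(B(z',r-\delta))\le D\mu(B(z,r)),\]
and we let $\delta\to0$.
\end{proof}

\begin{thm}\label{thm:exist}
Suppose that $0<\beta\le1$ and $\liminf_{t\to0}\omega(t)/t^\beta<\infty$. If $\Omega\subset\R^d$ is a $C^{0,\omega}$-domain, then $\overline\Omega$ carries a doubling measure $\mu$ with constant $C(d)/\beta$ such that $\mu(\partial\Omega)=0$.
\end{thm}

\begin{thm}\label{thm:nonexist}
There is $c_0=c_0(d)>0$ with the following property. Let $0<\eta_n\le\frac15$ for $n\ge0$, put $E_n=\prod_{i<n}(1-\eta_i/11)$, and suppose that
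\begin{equation}\label{eq:tail}
\sum_{m\ge n}E_m\lesssim\omega(32^{-n})\qquad\text{for all }n\ge0.
\end{equation}
Then there is a $C^{0,\omega}$-domain $\Omega\subset\R^d$ such that $\mu(\partial\Omega)>0$ for every doubling measure $\mu$ on $\overline\Omega$ whose constant $D$ satisfies $D\limsup_n\eta_n<c_0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence statements follow from Theorem \ref{thm:exist} and Lemma \ref{lemma:closure}.

Suppose that \eqref{eq:holder} fails. Then the numbers
\[\theta_n=\sup_{m\ge n}\frac{\log(1/\omega(32^{-m}))+2\log(m+1)}{m},\qquad n\ge1,\]
decrease to zero. Let $\eta_n=\min\{\frac15,11\theta_{n+1}\}$. The minimum equals $11\theta_{n+1}$ for all but finitely many $n$, so
\[E_n\lesssim\exp(-\theta_1-\dots-\theta_n)\le\exp(-n\theta_n)\le\frac{\omega(32^{-n})}{(n+1)^2}.\]
Thus \eqref{eq:tail} holds. Since $\eta_n\to0$, the boundary of the domain in Theorem \ref{thm:nonexist} is charged by every doubling measure on the closure. By Lemma \ref{lemma:closure}, the domain carries no doubling measure.

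Finally, let $\beta\le1/200$ and $\eta_n=11(1-32^{-\beta})\le40\beta$ for all $n$. Then $E_n=32^{-\beta n}$, and \eqref{eq:tail} holds with $\omega(t)=t^\beta$. Hence every doubling measure on the resulting domain has constant at least $c_0/(40\beta)$. For $\beta>1/200$ it suffices to note that doubling constants are at least one.
\end{proof}

\begin{cor}\label{cor:weight}
On every H\"older domain $\Omega$ there is a positive function $w\in C^\infty(\Omega)$ such that $w\,dz$ is a doubling measure on $\Omega$.
\end{cor}

\begin{proof}
Let $\mu$ be doubling on $\Omega$. Partition $\Omega$ into Whitney cubes $Q$ and put $w_0=\mu(Q)/|Q|$ on $Q$. Neighbouring cubes have comparable values of $w_0$, so a partition of unity gives a smooth $w\approx w_0$. It is enough to show that $w_0\,dz$ is doubling.

Let $B=B(z,r)$ with $z\in\Omega$. If $r\le\dist(z,\partial\Omega)/4$, then $w_0$ is comparable to a constant on $2B$, and we are done. Otherwise all cubes meeting $2B$ have diameter $\lesssim r$, whence $\int_{2B\cap\Omega}w_0\lesssim\mu(B)$. If all cubes meeting $\frac12B$ have diameter less than $r/2$, then $\int_{B\cap\Omega}w_0\ge\mu(\frac12B)\gtrsim\mu(B)$. If one of them, say $Q$, does not, then $|Q\cap B|\approx|Q|$ and $\mu(Q)\approx\mu(B)$, which gives the same lower bound.
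\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

We first describe a general way to produce doubling measures. Let $X\subset\R^d$ be compact and non-empty with $\diam X\le1$, and write $r_n=2^{-n}$. A set $A\subset X$ is an \emph{$n$-net} if every point of $X$ is within distance $\sqrt d\,r_n$ of $A$, and no ball of radius $r_n$ contains more than $2\cdot3^d$ points of $A$. For every $n$-net $A$ and every $z\in\R^d$,
\begin{equation}\label{eq:netsum}
\sum_{a\in A}e^{-|a-z|/(4r_n)}\le C_0=C_0(d).
\end{equation}

Fix $0<\varepsilon\le1/C_0$ and $Z_0\in X$. We generate random points $Z_n\in X$. Step $n\ge1$ has three parts.
\begin{enumerate}[(S1)]
\item An $n$-net $A_n$ is chosen. It may depend on the previous steps.
\item For each $a\in A_n$, with probability $\varepsilon e^{-|a-Z_{n-1}|/r_n}$ we \emph{jump} to $a$, that is, we put $Z_n'=a$. With the remaining probability there is no jump and $Z_n'=Z_{n-1}$.
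\item A point $Z_n\in X$ with $|Z_n-Z_n'|\le r_n$ is chosen. It may depend on everything so far and on a new independent fair coin $\zeta_n\in\{0,1\}$.
\end{enumerate}
Each step has finitely many outcomes. Let $\mathcal F_n$ be the $\sigma$-algebra of the first $n$ steps, and put
\[\xi_n=1+\frac{|Z_n'-Z_{n-1}|}{r_n},\qquad T_n=\sum_{m>n}r_m\xi_m.\]
Then $T_n$ bounds the length of the path $Z_n,Z_{n+1}',Z_{n+1},\dots$

\begin{lemma}\label{lemma:steer}
Whatever rules are used in \textup{(S1)} and \textup{(S3)}, we have
\begin{equation}\label{eq:T}
\EE\bigl(e^{3T_n/(2r_n)}\mid\mathcal F_n\bigr)\le C(d).
\end{equation}
The points $Z_n$ converge almost surely, and the law $\mu$ of their limit $Z_\infty$ is doubling on $X$ with constant $C(d)/\varepsilon$.
\end{lemma}

\begin{proof}
In this proof all constants depend only on $d$. By \eqref{eq:netsum},
\[\EE(e^{3\xi_m/4}\mid\mathcal F_{m-1})\le e^{3/4}(1+\varepsilon C_0)\le5.\]
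We have $3T_n/(2r_n)=\sum_{j\ge1}2^{1-j}\cdot\frac34\xi_{n+j}$. Successive conditioning and Jensen's inequality bound the left side of \eqref{eq:T} by $\prod_{j\ge1}5^{2^{1-j}}=25$. In particular $Z_n$ converges, and $|Z_\infty-Z_n|\le T_n$.

Choose $L$ so that $\PP(T_n\le Lr_n\mid\mathcal F_n)\ge\frac12$, and let $R=\sqrt d+L+2$. For $z\in X$ and $n\ge1$ define
\[m_n(z)=\EE\,e^{-|z-Z_{n-1}|/r_n}>0.\]
The net $A_n$ contains a point $a$ with $|a-z|\le\sqrt d\,r_n$. Given $\mathcal F_{n-1}$, we jump to $a$ with probability $\gtrsim\varepsilon e^{-|z-Z_{n-1}|/r_n}$. After that, $Z_\infty\in B(z,Rr_n)$ with probability at least $\frac12$. Thus
\begin{equation}\label{eq:lower}
\mu(B(z,Rr_n))\gtrsim\varepsilon\,m_n(z).
\end{equation}

In the other direction, \eqref{eq:T} and Markov's inequality give
\[\PP\bigl(Z_\infty\in B(z,4Rr_n)\mid\mathcal F_n\bigr)\lesssim e^{-3|z-Z_n|/(2r_n)}\lesssim e^{-3|z-Z_n'|/(2r_n)}.\]
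The conditional expectation of the last expression, given $\mathcal F_{n-1}$, is at most
\[e^{-3|z-Z_{n-1}|/(2r_n)}+\varepsilon\sum_{a\in A_n}e^{-|a-Z_{n-1}|/r_n}e^{-3|z-a|/(2r_n)}\le2e^{-|z-Z_{n-1}|/r_n},\]
by the triangle inequality and \eqref{eq:netsum}. Hence
\begin{equation}\label{eq:upper}
\mu(B(z,4Rr_n))\lesssim m_n(z).
\end{equation}
If $r<R$, we choose $n\ge1$ with $Rr_n\le r<2Rr_n$ and combine \eqref{eq:lower} with \eqref{eq:upper}. If $r\ge R$, then $B(z,r)\supset X$.
\end{proof}

We turn to Theorem \ref{thm:exist}. After scaling, we may apply the lemma to $X=\overline\Omega$. The value of $\varepsilon$ is fixed in Claim \ref{claim:count} below. Cover $\partial\Omega$ by open balls $V_1,\dots,V_q$ such that \eqref{eq:chart} holds with $U=3V_i$, for suitable coordinates and a function depending on $i$. Let $A_n^0$ be a maximal $r_n$-separated subset of $X$.

By the assumption on $\omega$, there are integers $1\le N_0<N_1<\cdots$ such that
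\begin{equation}\label{eq:Nk}
\omega(r_{N_k})\lesssim2^{-\beta N_k}\qquad\text{and}\qquad N_{k-1}/N_k\to0.
\end{equation}
We take $N_0$ so large that $(\sqrt d+1)r_{N_0}$ is smaller than the radius of each $V_i$. For $n\le N_0$, let $A_n=A_n^0$ and $Z_n=Z_n'$. The steps $N_{k-1}<n\le N_k$ form the \emph{$k$th block}. This block is devoted to the ball $V=V_i$ with $i\equiv k\pmod q$. In it we use the coordinates $(x,y)$ and the function $f$ belonging to $V$, and we write $Z_n=(x_n,y_n)$. Note that
\begin{equation}\label{eq:Xchart}
X\cap3V=\{(x,y)\in3V\,:\,y\le f(x)\}.
\end{equation}

For each half-open dyadic cube $I\subset\R^{d-1}$, fix a point $x_I\in\overline I$ where $f$ attains its maximum over $\overline I$. For $n$ in the block, define
\begin{align*}
\Lambda_n&=\{(x_I,\,y_{n-1}+jr_n)\,:\,I\text{ has side }r_n,\ j\in\Z,\ y_{n-1}+jr_n\le f(x_I)\},\\
A_n&=(\Lambda_n\cap3V)\cup(A_n^0\setminus2V),\\
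Z_n&=\begin{cases}Z_n'-(0,\zeta_nr_n)&\text{if }Z_n'\in2V,\\ Z_n'&\text{otherwise.}\end{cases}
\end{align*}
Thus the point moves vertically at random in every step, but horizontally only when it jumps. It is essential that the horizontal position $x_I$ after a jump depends only on the cube $I$, and not on the height.

\begin{claim}
These rules satisfy \textup{(S1)} and \textup{(S3)}.
\end{claim}

\begin{proof}[Proof of the Claim]
By \eqref{eq:Xchart}, we have $A_n\subset X$ and $Z_n\in X$. A ball of radius $r_n$ contains at most $3^d$ points of each of $\Lambda_n$ and $A_n^0$.

Let $z=(x,y)\in X$. If $\dist(z,2V)>r_n$, a point of $A_n^0\setminus2V$ lies within distance $r_n$ of $z$. Otherwise $z\in3V$. Let $I$ be the dyadic cube of side $r_n$ containing $x$, and choose $y'\in y_{n-1}+r_n\Z$ with $y-r_n<y'\le y$. Then $y'\le f(x)\le f(x_I)$, so $(x_I,y')\in\Lambda_n$. This point is within distance $\sqrt d\,r_n$ of $z$, and it lies in $3V$ by the choice of $N_0$.
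\end{proof}

Write $M=N_{k-1}$ and $N=N_k$. Fix a constant $C_*$, and let $H_k$ be the event that $Z_n'\in2V$ for all $M<n\le N$ and that
\begin{equation}\label{eq:near}
|y_N-f(x_N)|\le\delta_k:=C_*N2^{-\beta N}.
\end{equation}

\begin{claim}\label{claim:count}
There is $c=c(d)>0$ such that, with $\varepsilon=c\beta$, we have $\PP(H_k)\to0$ as $k\to\infty$, for every $C_*\ge1$.
\end{claim}

\begin{proof}[Proof of the Claim]
We condition on $\mathcal F_M$. On $H_k$, all jumps in the block land in $\Lambda_n$, so we may describe step $n$ by the coin $\zeta_n$ and a \emph{label} $\kappa_n\in\{*\}\cup(\Z^{d-1}\times\Z)$. The label $*$ means that there is no jump. The label $(h,j)$ means a jump to $(x_I,y_{n-1}+jr_n)$, where $I$ is the translate by $r_nh$ of the dyadic cube of side $r_n$ containing $x_{n-1}$.

Such a jump has length at least $(|(h,j)|-\sqrt d)r_n$. Hence, whatever has happened before, the probability of the label $\kappa$ is at most $p(\kappa)$, where
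\[p(*)=1,\qquad p(h,j)=\varepsilon e^{\sqrt d-|(h,j)|}.\]
We have $\sum_\kappa p(\kappa)\le1+C_1\varepsilon$ with $C_1=C_1(d)$. The probability that the block follows given sequences of labels and coins is at most
\[2^{-(N-M)}\prod_{M<n\le N}p(\kappa_n).\]

Now fix the labels, and put $j_n=0$ when $\kappa_n=*$. The labels alone determine $x_N$, whereas
\[y_N=y_M+\sum_{M<n\le N}j_nr_n-\sum_{M<n\le N}\zeta_nr_n.\]
Different sequences of coins give different multiples of $r_N$ in the last sum. So at most $2\delta_k2^N+1\le3\delta_k2^N$ of them satisfy \eqref{eq:near}. Summing over the labels, we get
\[\PP(H_k)\le3\delta_k2^M(1+C_1\varepsilon)^N=3C_*N2^{M-\beta N}(1+C_1\varepsilon)^N.\]
Take $c=\min\{1/C_0,1/(4C_1)\}$. Then $1+C_1\varepsilon\le2^{\beta/2}$, and the bound tends to zero because $M/N\to0$.
\end{proof}

Let $\mu$ be the law of $Z_\infty$ for this $\varepsilon$. By Lemma \ref{lemma:steer}, it is doubling with constant $C(d)/\beta$. Fix $V=V_i$ with radius $\rho$, and let $k\equiv i\pmod q$ be large. Suppose that
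\[Z_\infty=(x_\infty,y_\infty)\in\partial\Omega\cap V,\qquad T_M\le\rho,\qquad T_N\le Nr_N.\]
Then $Z_n'\in2V$ for all $n>M$. Moreover $y_\infty=f(x_\infty)$, so \eqref{eq:Nk} gives
\[|y_N-f(x_N)|\lesssim Nr_N+\omega(Nr_N)\lesssim N2^{-\beta N}.\]
Thus $H_k$ occurs, provided that $C_*$ is large enough, independently of $k$. Consequently,
\[\mu(\partial\Omega\cap V)\le\PP(H_k)+\PP(T_M>\rho)+\PP(T_N>Nr_N).\]
By Claim \ref{claim:count} and \eqref{eq:T}, the right side tends to zero as $k\to\infty$. As this holds for each $i$, we have $\mu(\partial\Omega)=0$, and Theorem \ref{thm:exist} is proved.\hfill$\Box$

\section{Proof of Theorem \ref{thm:nonexist}}\label{sec:nonexist}

The domain will be a comb whose teeth stand over a Cantor set. At every branching of the Cantor set, one branch keeps its height and the other is lowered. Doubling forces some of the mass lying well below the top into the lower branch, where it is closer to the boundary. We let the amount of lowering adapt to the earlier branchings, so that it keeps track of the depth of the mass.

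Put $\lambda=1/32$. For a word $\sigma=\sigma_1\cdots\sigma_n\in\{0,1\}^n$ of length $|\sigma|=n\ge0$, let
\[a_\sigma=\sum_{i=1}^n\sigma_i\lambda^i,\qquad I_\sigma=[a_\sigma-\lambda^n/10,\,a_\sigma+\lambda^n/10].\]
The intervals $I_{\sigma0}$ and $I_{\sigma1}$ are disjoint and lie in $\frac12I_\sigma$. Define \emph{step sizes} $s_\sigma$ and \emph{heights} $M_\sigma$ by $s_\emptyset=1$, $M_\emptyset=0$ and, for $|\sigma|=n$,
\begin{align*}
s_{\sigma0}&=(1-\eta_n)s_\sigma,& M_{\sigma0}&=M_\sigma,\\
s_{\sigma1}&=2s_\sigma,& M_{\sigma1}&=M_\sigma-\min\{s_\sigma,E_n\}.
\end{align*}
Note that $s_\sigma\ge\lambda^n$.

For $n\ge0$, let $g_n\colon\R\to[0,E_n]$ be the continuous function that equals $M_\sigma-M_{\sigma i}$ on $\frac12I_{\sigma i}$ for $|\sigma|=n$ and $i\in\{0,1\}$, equals $E_n$ outside the intervals $I_{\sigma i}$, and is affine on each of the remaining intervals. Set
\[f=-\sum_{n\ge0}g_n.\]
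Directly from the definition, for $|\sigma|=n$,
\begin{equation}\label{eq:fprop}
f(a_\sigma)=M_\sigma,\qquad f\le M_\sigma\text{ on }I_\sigma,\qquad f\le M_\sigma-E_n\text{ on }I_\sigma\setminus(I_{\sigma0}\cup I_{\sigma1}).
\end{equation}
The Lipschitz constant of $g_n$ is at most $20E_n\lambda^{-n-1}$, and $E_n\le2^{m-n}E_m$ for $n<m$. Hence, if $\lambda^{m+1}<|t-t'|\le\lambda^m$, then by \eqref{eq:tail},
\[|f(t)-f(t')|\le20\sum_{n<m}E_n\lambda^{m-n-1}+\sum_{n\ge m}E_n\lesssim\sum_{n\ge m}E_n\lesssim\omega(|t-t'|).\]
So $f$ is $\omega$-continuous.

We write points of $\R^d$ as $z=(t,x',y)\in\R\times\R^{d-2}\times\R$. Choose $H>\sup|f|$ and define
\[\Omega=\{(t,x',y)\,:\,(t,x')\in(-1,1)^{d-1},\ -H<y<f(t)\},\qquad X=\overline\Omega.\]
This is a $C^{0,\omega}$-domain. Indeed, $f$ is constant near $t=\pm1$, so $\Omega$ is locally a convex polyhedron except at boundary points with $y=f(t)$ and $|t|<1$. At such a point, take as the vertical direction the sum of $(0,0,1)$ and the outer normals of the side faces through the point. This direction is orthogonal to the $t$-axis. Therefore $\Omega$ is locally the subgraph of a minimum of finitely many $\omega$-continuous functions.

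Let $X_\sigma=\{z\in X\,:\,t\in I_\sigma\}$. By \eqref{eq:fprop}, the \emph{depth} $h_\sigma(z)=M_\sigma-y$ is non-negative on $X_\sigma$. On this set we define
\[\Phi_\sigma=\frac{h_\sigma^2}{s_\sigma}+20h_\sigma+10s_\sigma\approx\frac{(h_\sigma+s_\sigma)^2}{s_\sigma}.\]

\begin{claim}\label{claim:pointwise}
Let $|\sigma|=n$ and $s_\sigma\le E_n$. Then
\begin{enumerate}[(i)]
\item $\Phi_{\sigma1}\le(1-\frac1{22})\Phi_\sigma$ on $X_{\sigma1}$;
\item $\Phi_{\sigma0}\le(1-\frac{\eta_n}{11})\Phi_\sigma$ at the points of $X_{\sigma0}$ where $h_\sigma\le2s_\sigma$;
\item $\Phi_{\sigma0}\le(1+2\eta_n)\Phi_\sigma$ on $X_{\sigma0}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Write $h=h_\sigma$, $s=s_\sigma$ and $\eta=\eta_n$. On $X_{\sigma1}$ we have $h_{\sigma1}=h-s\ge0$, so
\[\Phi_{\sigma1}=\frac{(h-s)^2}{2s}+20h\le\Phi_\sigma-\Bigl(\frac{h^2}{2s}+10s\Bigr).\]
Since $2h\le h^2/s+s$, we have $\Phi_\sigma\le11h^2/s+20s\le22(h^2/(2s)+10s)$. This gives (i). On $X_{\sigma0}$,
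\[\Phi_{\sigma0}-\Phi_\sigma=\frac{\eta}{1-\eta}\cdot\frac{h^2}{s}-10\eta s,\]
which gives (iii). If $h\le2s$, the right side is at most $-5\eta s$, and $\Phi_\sigma\le54s$. This gives (ii).
\end{proof}

Now let $\mu$ be a doubling measure on $X$ with constant $D$, and suppose that $D\limsup_n\eta_n<c_0$. The constant $c_0$ is fixed in Claim \ref{claim:step}. Take a large $n_0$ such that $D\eta_n\le c_0$ for all $n\ge n_0$. We localise $\mu$ near the point $0\in X$ by putting
\[d\nu=\psi\,d\mu,\qquad\psi(z)=\exp(-|z|/\lambda^{n_0}).\]
Let $\sigma^*=0\cdots0$ have length $n_0$. The word $\sigma^*$ is \emph{alive}. If $\sigma$ is alive and $s_\sigma\le E_{|\sigma|}$, then $\sigma0$ and $\sigma1$ are alive. No other words are. For $n\ge n_0$, let $F_n$ be the union of the sets $X_\sigma$ over the alive words of length $n$, and let $\Phi_n=\Phi_\sigma$ on each of these sets. Then $F_{n+1}\subset F_n$, and
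\begin{equation}\label{eq:lost}
\Phi_n\ge10E_n\qquad\text{on }F_n\setminus F_{n+1}.
\end{equation}
Indeed, at such a point either $s_\sigma>E_n$, or else $h_\sigma\ge E_n$ by \eqref{eq:fprop}.

\begin{claim}\label{claim:step}
If $c_0=c_0(d)$ is small enough, then for all $n\ge n_0$,
\[\int_{F_{n+1}}\Phi_{n+1}\,d\nu+\frac12\int_{F_n\setminus F_{n+1}}\Phi_n\,d\nu\le\Bigl(1-\frac{\eta_n}{11}\Bigr)\int_{F_n}\Phi_n\,d\nu.\]
\end{claim}

\begin{proof}[Proof of the Claim]
We prove the inequality separately on each $X_\sigma$, where $\sigma$ is alive and $|\sigma|=n$. If $s_\sigma>E_n$, then $X_\sigma\cap F_{n+1}=\emptyset$ and it is trivial. So assume that $s_\sigma\le E_n$, and let
\[P=\{z\in X_{\sigma0}\,:\,h_\sigma(z)>2s_\sigma\},\qquad R=X_\sigma\setminus X_{\sigma0}.\]
We first show that
\begin{equation}\label{eq:PR}
\int_P\Phi_\sigma\,d\nu\le C_2D\int_R\Phi_\sigma\,d\nu,\qquad C_2=C_2(d).
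\end{equation}

Put $\ell=\lambda^{n+1}$. Let $\{w_j\}$ be a maximal $\frac25\ell$-separated subset of the projection of $P$ to the coordinates $(x',y)$. Set $z_j=(a_{\sigma1},w_j)$ and $B_j=B(z_j,\frac35\ell)$. On $P$ we have $y<M_\sigma-2s_\sigma<f(a_{\sigma1})$, so $z_j\in X$.

The $t$-coordinates of the points of $B_j$ lie between $a_\sigma+\frac25\ell$ and $a_\sigma+\frac85\ell$, and therefore $B_j\cap X\subset R$. The balls $B_j$ have overlap bounded in terms of $d$. The balls $2B_j$ cover $P$, because $(\frac{11}{10})^2+(\frac25)^2<(\frac65)^2$. Since $\ell\le s_\sigma/32$ and $\ell\le\lambda^{n_0}$, the function $\Phi_\sigma\psi$ is comparable on $2B_j\cap X_\sigma$ to its value at $z_j$, with absolute constants. Hence
\[\int_P\Phi_\sigma\,d\nu\lesssim\sum_j(\Phi_\sigma\psi)(z_j)\,\mu(2B_j)\le D\sum_j(\Phi_\sigma\psi)(z_j)\,\mu(B_j)\lesssim D\int_R\Phi_\sigma\,d\nu,\]
which is \eqref{eq:PR}.

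By Claim \ref{claim:pointwise}, the integrand on the left side of the claimed inequality is at most $(1-\frac1{22})\Phi_\sigma$ on $R$, at most $(1+2\eta_n)\Phi_\sigma$ on $P$, and at most $(1-\frac{\eta_n}{11})\Phi_\sigma$ on $X_{\sigma0}\setminus P$. Since $\frac1{22}-\frac{\eta_n}{11}\ge\frac1{40}$, its integral over $X_\sigma$ is at most
\[\Bigl(1-\frac{\eta_n}{11}\Bigr)\int_{X_\sigma}\Phi_\sigma\,d\nu+3\eta_n\int_P\Phi_\sigma\,d\nu-\frac1{40}\int_R\Phi_\sigma\,d\nu.\]
By \eqref{eq:PR}, the last two terms have a non-positive sum if $c_0=1/(120C_2)$.
\end{proof}

Define $J_n=E_n^{-1}\int_{F_n}\Phi_n\,d\nu$. We divide the inequality of Claim \ref{claim:step} by $E_{n+1}=(1-\eta_n/11)E_n$ and use \eqref{eq:lost}. This gives
\begin{equation}\label{eq:J}
J_{n+1}+\nu(F_n\setminus F_{n+1})\le J_n\qquad\text{for all }n\ge n_0.
\end{equation}

It remains to estimate $J_{n_0}$. On $F_{n_0}=X_{\sigma^*}$ the depth is at most $|z|$, and $s_{\sigma^*}\ge\lambda^{n_0}$. Thus $\Phi_{n_0}(z)\lesssim s_{\sigma^*}(1+|z|/\lambda^{n_0})^2$. We sum over dyadic annuli about $0$ and use the doubling of $\mu$ together with the exponential decay of $\psi$. With constants depending only on $D$, we obtain
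\[\int_{F_{n_0}}\Phi_{n_0}\,d\nu\lesssim s_{\sigma^*}\,\mu(B(0,\lambda^{n_0}/10))\lesssim s_{\sigma^*}\,\nu(F_{n_0}).\]
By \eqref{eq:tail} we have $E_n\to0$, so $\sum_n\eta_n=\infty$ and
\[\frac{s_{\sigma^*}}{E_{n_0}}=\prod_{i<n_0}\frac{1-\eta_i}{1-\eta_i/11}\longrightarrow0\qquad\text{as }n_0\to\infty.\]
We may therefore fix $n_0$ so that $J_{n_0}\le\frac12\nu(F_{n_0})$.

Let $F=\bigcap_nF_n$. By \eqref{eq:J}, we have $\nu(F)\ge\frac12\nu(F_{n_0})>0$ and $J_n\le J_{n_0}$. Since $0\le f(t)-y\le\Phi_n$ on $F_n$,
\[\int_F(f(t)-y)\,d\nu\le E_nJ_{n_0}\longrightarrow0.\]
So $\nu$-almost every point of $F$ satisfies $y=f(t)$ and belongs to $\partial\Omega$. Hence $\mu(\partial\Omega)>0$, and Theorem \ref{thm:nonexist} is proved.\hfill$\Box$

\section{Thin graphs}\label{sec:graph}

\subsection{On the modulus of continuity}

In this subsection we prove Theorem \ref{thm:graph}. The numbers $\alpha_n$ are those of \eqref{eq:alpha}. The easier half is Wu's argument \cite{wu}, which we include for completeness.

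\begin{lemma}\label{lemma:wu}
For each doubling measure $\mu$ on $\R^d$ there is $0<p<\infty$ with the following property. If $\sum_n\alpha_n^p=\infty$, then the graph of every $\omega$-continuous map $\R^k\to\R^{d-k}$, $1\le k<d$, has $\mu$-measure zero.
\end{lemma}

\begin{proof}
The graph is contained in the graph of the last component, regarded as a function of $d-1$ variables. So let $f\colon\R^{d-1}\to\R$ be $\omega$-continuous with constant $L-1$, and let $\Gamma$ be a compact part of its graph. Put $p=\log_2D$, where $D\ge2$ is a doubling constant of $\mu$.

For $j\ge0$, the set $\mathcal N_j=\{n\ge0\,:\,4^{-j-1}<\omega(2^{-n})\le4^{-j}\}$ is non-empty, because $\omega(t/2)\ge\omega(t)/2$. Let $t_j=2^{-\min\mathcal N_j}\le4^{-j}$. Summing a geometric series gives $\sum_{n\in\mathcal N_j}\alpha_n^p\lesssim(4^jt_j)^p$. Thus $\sum_j(4^jt_j)^p=\infty$.

Take a maximal $2\cdot4^{-j}$-separated set $\{z_{j,i}\}_i$ in $\Gamma$, and let $B_{j,i}$ be the ball of radius $t_j$ centred at $z_{j,i}+(0,2L4^{-j})$. This ball lies in the layer $L4^{-j}<y-f(x)<3L4^{-j}$. Hence all the balls $B_{j,i}$ are pairwise disjoint, and they lie in a bounded set. By doubling,
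\[(4^jt_j)^p\mu(\Gamma)\le(4^jt_j)^p\sum_i\mu(B(z_{j,i},2\cdot4^{-j}))\lesssim\sum_i\mu(B_{j,i}).\]
The right side is summable in $j$, so $\mu(\Gamma)=0$.
\end{proof}

For the other half we prove more than is needed: on a set of almost full measure, each single coordinate determines all the others. We write $z=(z^1,\dots,z^d)$.

\begin{thm}\label{thm:code}
Suppose that $(\alpha_n)\in\bigcup_{0<p<\infty}\ell^p$, and let $\delta>0$. Then there are a doubling measure $\mu$ on $\R^d$ with $\mu([0,1]^d)=1$ and a compact set $G\subset[0,1]^d$ with $\mu(G)>1-\delta$, such that
\begin{equation}\label{eq:inverse}
|z-\tilde z|\lesssim\omega(|z^i-\tilde z^i|)\qquad\text{for all }z,\tilde z\in G\text{ and }1\le i\le d.
\end{equation}
\end{thm}

\begin{proof}
We generate a random point $\sum_{n\ge1}u_n13^{-n}$ with digits $u_n\in\{0,\dots,12\}^d$. At step $n$, the earlier digits determine a \emph{planned} digit $v_n\in\{1,\dots,11\}^d$, by a rule given below. Each digit other than $v_n$ is chosen with probability $\varepsilon$, and then we say that step $n$ is an \emph{error}. Otherwise $u_n=v_n$. The errors occur independently, with probability $q=(13^d-1)\varepsilon$. We assume that $q\le\frac12$. Let $\mu$ be the law of the random point, extended $\Z^d$-periodically.

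The measure $\mu$ is doubling for any planning rule, for the same reason as the measure in \cite{gks}. A digit with a coordinate in $\{0,12\}$ is always an error. In particular, the boundaries of $13$-adic cubes are null. Consider two distinct touching $13$-adic cubes of the same generation. After the step at which their digits first differ, both have only such boundary digits, each of probability $\varepsilon$. If the cubes lie in different unit cubes, this is true of all their digits. So their measures differ by a factor of at most $1/\varepsilon$. The same bound holds for a cube and its parent, and the doubling property follows.

We now give the rule. Regard the finite binary words as the vertices of a tree, each word being joined to its two one-letter extensions, and let $\varrho$ be the graph distance. At most $10$ words are within distance $2$ of a given word $S$. Fix a map $u\mapsto S\cdot u$ from $\{1,\dots,11\}$ onto this set of words, and put $S\cdot0=S\cdot12=S$. Fix also an injection $b\colon\{0,\dots,12\}^d\to\{0,1\}^{4d}$.

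Starting from empty words, define the \emph{record} $W_n$ and its \emph{copies} $S_n^1,\dots,S_n^d$ as follows. If step $n$ is not an error, $W_n$ is $W_{n-1}$ followed by the letter $0$. If it is, $W_n$ is $W_{n-1}$ followed by the letter $1$ and the word $b(u_n)$. The copies are
\[S_n^i=S_{n-1}^i\cdot u_n^i,\]
so $S_n^i$ depends only on the $i$th coordinates of the first $n$ digits. The planned digit $v_n^i$ is the least $u\in\{1,\dots,11\}$ that minimises $\varrho(S_{n-1}^i\cdot u,W_{n-1})$.

Put $K=4d+4$ and $\varrho_n=\max_i\varrho(S_n^i,W_n)$. If step $n$ is not an error, then $\varrho_n\le\max\{\varrho_{n-1}-1,1\}$. If it is, then $\varrho_n\le\varrho_{n-1}+K-1$. Let $e(n,m)$ be the number of errors among the steps $n-m+1,\dots,n$. By induction,
\begin{equation}\label{eq:queue}
\varrho_n\le2+\max_{1\le m\le n}\bigl(Ke(n,m)-m\bigr).
\end{equation}

Define the non-decreasing sequence $L_n\ge0$ by $13^{2L_n}=13^n\omega(13^{-n})$. Call a sequence of digits \emph{good} if
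\begin{equation}\label{eq:good}
Ke(n,m)\le m+L_n\qquad\text{for all }1\le m\le n.
\end{equation}
Let $G$ be the compact set of points given by good sequences. For fixed $n$ and $m$, the inequality \eqref{eq:good} fails with probability at most $2^mq^{(m+L_n)/K}$. Also $13^{-2L_n}\le\alpha_n$. So, for small $q$,
\[1-\mu(G)\le4q^{1/K}\sum_{n\ge1}\alpha_n^{p(q)},\qquad p(q)=\frac{\log(1/q)}{2K\log13}.\]
Since $\alpha_n\le1$ and $p(q)\to\infty$ as $q\to0$, this is less than $\delta$ if $\varepsilon$ is small enough.

To prove \eqref{eq:inverse}, let $z,\tilde z\in G$ come from good sequences $(u_n)$ and $(\tilde u_n)$. Suppose that $|z^i-\tilde z^i|<13^{-n}$. It suffices to show that
\begin{equation}\label{eq:goal}
|z-\tilde z|\le\sqrt d\cdot13^{-n+2L_n+3}=13^3\sqrt d\,\omega(13^{-n}).
\end{equation}
Put $m=n-\lfloor L_n\rfloor-1$. We may assume that $m\ge1$, as otherwise \eqref{eq:goal} is trivial.

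The closed $13$-adic intervals of generation $n$ determined by the $i$th coordinates of the two sequences coincide or touch. So, if these coordinates first differ at step $j\le n$, then at the steps $j+1,\dots,n$ they belong to $\{0,12\}$, and all these steps are errors. By \eqref{eq:good}, this forces $n-j\le L_n$. Thus the $i$th coordinates agree up to step $m$, and $S_m^i=\tilde S_m^i$. By \eqref{eq:queue} and \eqref{eq:good},
\[\varrho(W_m,\tilde W_m)\le2L_n+4.\]

Suppose that the full digits first differ at step $j\le m$. The planned digits at this step agree. Hence the two words appended to the common record $W_{j-1}$ are different, and neither is a prefix of the other. Every later step appends at least one letter, so $\varrho(W_m,\tilde W_m)\ge2(m-j+1)$. It follows that $j-1\ge m-L_n-2\ge n-2L_n-3$. Thus in all cases the digits agree up to a step with index at least $n-2L_n-3$, which gives \eqref{eq:goal}.
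\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
If $(\alpha_n)\notin\bigcup_p\ell^p$, apply Lemma \ref{lemma:wu}. Otherwise take $\mu$ and $G$ from Theorem \ref{thm:code} with $\delta=\frac12$. By \eqref{eq:inverse}, $G$ is the graph of an $\omega$-continuous map $g=(g^2,\dots,g^d)$ defined on a compact set $F\subset[0,1]$. Extend $g$ to $\R$ so that it is affine on the bounded components of $\R\setminus F$ and constant on the two unbounded ones. Since $t/\omega(t)$ is non-decreasing, the extension is $\omega$-continuous. The graph of
\[(x^1,\dots,x^k)\mapsto(g^{k+1}(x^1),\dots,g^d(x^1))\]
contains $G$, so it is not thin.
\end{proof}

\subsection{On graphs of finite length}

Garnett, Killip and Schul \cite{gks} found a doubling measure that charges a rectifiable curve. We can take the curve to be the graph of an absolutely continuous map, and we can say how close to bounded its derivative may be.

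\begin{cor}\label{cor:length}
Let $d\ge2$.
\begin{enumerate}
\item For each $1\le\gamma<\infty$ there is an absolutely continuous $g\colon[0,1]\to\R^{d-1}$ with $\int_0^1\exp(|g'|^\gamma)<\infty$ whose graph is not thin in $\R^d$.
\item If $g\colon[0,1]\to\R^{d-1}$ is absolutely continuous and $\int_0^1\exp(|g'|^\gamma)<\infty$ for all $1\le\gamma<\infty$, then its graph is thin in $\R^d$.
\end{enumerate}
\end{cor}

\begin{proof}
For $0<s\le1$, let $\omega_s(t)=t(\log(e/t))^s$ for $0<t\le1$, and $\omega_s(t)=1$ for $t>1$. This is a modulus of continuity with $\alpha_n\approx(n+1)^{-s}$.

For the first part, take $\omega=\omega_s$ with $s<1/\gamma$, and let $G$, $F$ and $g$ be as in the previous proof. The first $n$ digits of a good sequence are determined by the positions and the values of its errors. By \eqref{eq:good} with $m=n$, the number of possibilities is at most
\[2^n13^{d(n+L_n)/K}\le2^n13^{(n+L_n)/4}\lesssim4^n,\]
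because $L_n=O(\log n)$. So $F$ is covered by $\lesssim4^n$ intervals of length $13^{-n}$. It follows that $F$ and $g(F)$ have length zero. It also follows that $F$ has $\lesssim4^n$ gaps with length in $(13^{-n},13^{-n+1}]$, and on these gaps $|g'|\lesssim n^s$. Therefore
\[\int_0^1\exp(|g'|^\gamma)\lesssim1+\sum_{n\ge1}\Bigl(\frac4{13}\Bigr)^n\exp(Cn^{s\gamma})<\infty.\]
For $a<b$, the connected set $g([a,b])$ has length at most $\int_a^b|g'|$, since $g(F)$ has length zero. Hence $|g(b)-g(a)|\le\int_a^b|g'|$, and $g$ is absolutely continuous.

For the second part, Jensen's inequality shows that $g$ is $\omega_{1/\gamma}$-continuous for every $\gamma\ge1$. Given a doubling measure, take $p$ from Lemma \ref{lemma:wu} and apply that lemma with $\gamma=\max\{p,1\}$.
\end{proof}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:graph} are sharp statements about classes of domains and graphs. They do not decide whether an individual domain whose boundary is rougher than H\"older carries a doubling measure. Many such domains do.
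\end{rem}

\end{document}
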